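\documentclass[11pt, a4paper]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 640pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[british]{babel}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sind}{\mathcal S\mathrm{ind}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}
\leftmargini=3em
\title{A direct proof of the characterisation of algebraic exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A complete category with sifted colimits is \emph{algebraically exact} when the
functor which evaluates formal sifted colimits preserves limits. Garner,
confirming a conjecture of Ad\'amek, Lawvere and Rosick\'y, showed that this
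amounts to four conditions on quotients and filtered colimits. We give a short
proof which needs no sheaves, no embedding theorem and no cardinal bounds. We
construct the evaluation functor as a directed union of quotients, and check its
continuity on generalised elements.
\end{abstract}
\maketitle

\section{Introduction}

Ad\'amek, Lawvere and Rosick\'y~\cite{ALR} introduced \emph{algebraically
exact} categories in order to axiomatise the way in which limits and sifted
colimits interact in varieties of algebras. Here a small category is
\emph{sifted} if colimits over it commute with finite products in
$\Set$~\cite{AR01}; filtered colimits and reflexive coequalisers are the main
examples. They showed that an algebraically exact category has the following
properties, and asked whether the converse holds.
\begin{enumerate}[(E1)]
\item It is Barr-exact: it is regular, and each equivalence relation is a kernel
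pair.
\item Filtered colimits commute with finite limits.
\item Any small product of regular epimorphisms is a regular epimorphism.
\item For any small family of filtered diagrams $F_k$, with domains $\mathcal
A_k$, the canonical map
$\colim_{(a_k) \in \prod_k \mathcal A_k} \prod_k F_k a_k \to \prod_k \colim F_k$
is invertible.
\end{enumerate}

The converse was obtained for cocomplete categories with a regular generator
in~\cite{ARV}, for categories with finite coproducts in~\cite{AR04}, and in
general by Garner~\cite{Garner}. His proof, which draws on~\cite{GL}, introduces
a cardinal-bounded version of the problem, embeds a small category satisfying the
bounded conditions into a sheaf topos, and shows that sheafification preserves
the relevant limits. Exactness is then transferred back along the embedding,
from small categories to large ones, and from the bounded problem to the
original one. Chen~\cite{Chen} has since extended the result to sifted colimits
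of bounded size, by combining a decomposition of such colimits with the known
characterisations of exactness. Our purpose is to give a direct argument in
which none of these steps is needed.

We use the same definition as~\cite{Garner}. Let $\C$ be a locally small
category, identified with the representables in $[\C^\op, \Set]$, and let
$\sind(\C)$ be its closure there under small sifted colimits. If $\C$ is
complete, then $\sind(\C)$ is complete~\cite[Theorem~3.11]{ALR}; its limits are
pointwise, because it contains the representables. A complete $\C$ with sifted
colimits is called \emph{algebraically exact} if the left adjoint of the
inclusion $\C \to \sind(\C)$ preserves small limits.

\begin{Thm}[Garner]\label{main}
Let $\C$ be complete and have sifted colimits. Then $\C$ is algebraically exact
if and only if \textup{(E1)--(E4)} hold in it.
\end{Thm}

The proof occupies Section~\ref{result}. Apart from elementary facts about
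regular categories, it quotes only the completeness of $\sind(\C)$, which
underlies the definition. Section~\ref{bounded} is a supplement: it shows that
the same proof yields the bounded refinement in~\cite{Garner}, and that the
sufficiency of (E1)--(E4) does not depend even on the quoted result.

Several ingredients have earlier sources. Proposition~\ref{images} adapts the
calculation by which Garner intersects covering sieves. The construction in
Proposition~\ref{reflection} is akin to the standard construction of reflexive
coequalisers from equivalence relations and filtered colimits, for which
see~\cite{AR04}. Testing a map for local injectivity and local surjectivity, as
in Proposition~\ref{continuous}, is familiar from sheaf theory; and the use of
limits along zigzags in Section~\ref{bounded} is as in~\cite[\S\S2--3]{Chen}.

\section{The result}\label{result}

The idea is to describe exactly which elements of a presheaf $X \in \sind(\C)$
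become equal in its reflection into $\C$: they are those which agree on a cover,
in the naive sense of a map that factors through no proper subobject. Covers are
stable under pullbacks and products, so that any small set of equations which
hold in reflections can be made to hold simultaneously on a single cover. This
is all that continuity requires.

Write $\Sc$ for $\sind(\C)$, and assume until further notice that $\C$ satisfies
(E1)--(E4). The letters $A$, $C$, $D$ denote objects of $\C$, and
\emph{subobject} always means subobject in $\C$. An \emph{element} of a presheaf
$X$ is a map $A \to X$. A \emph{basis} of $X$ is a small set $B$ of elements $b
\colon A_b \to X$ such that any finite, possibly empty, family of elements of
$X$ factors through a single member of $B$. Writing $b \leqslant c$ when $b$
factors through $c$ makes $B$ a directed preorder.

\begin{Prop}\label{basis}
Each $X \in \Sc$ has a basis.
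\end{Prop}
\begin{proof}
The identity map is a basis of a representable. Any finite family of elements of
a sifted colimit $\colim X_d$ lifts to a single $X_d$; so given bases of the
$X_d$, their composites with the colimit injections together form a basis of
$\colim X_d$.
\end{proof}

\begin{Prop}\label{images}
Each map $u \colon X \to C$ with $X \in \Sc$ factors through a least subobject
$\im u$ of $C$. For any $f \colon D \to C$, and any small family $(u_k \colon
X_k \to C_k)$ of such maps, we have
\[
\im(f^\ast u) = f^\ast(\im u) \qquad \text{and} \qquad
\im\bigl(\textstyle\prod_k u_k\bigr) = \prod_k \im u_k .
\]
\end{Prop}
\begin{proof}
For maps of $\C$ this holds by (E1) and (E3). By (E2), the colimit of a small
directed family of subobjects of $C$ is again a subobject, and hence is their
join. Such joins are stable under pullback by (E2), and products distribute over
them by (E4).

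Now $u$ factors through a subobject just when $ub$ does so for each $b$ in a
basis of $X$. Thus $\im u$ exists, and is the directed join $\bigvee_b \im(ub)$.
Letting $b_k$ range over a basis of $X_k$, we obtain
\begin{align*}
f^\ast(\im u) &= \textstyle\bigvee_b \im\bigl(f^\ast(ub)\bigr)
  \leqslant \im(f^\ast u),\\
\textstyle\prod_k \im u_k &= \textstyle\bigvee_{(b_k)}
  \im\bigl(\prod_k u_k b_k\bigr) \leqslant \im\bigl(\prod_k u_k\bigr).
\end{align*}
The reverse inequalities hold since $f^\ast u$ and $\prod_k u_k$ factor through
the respective left-hand sides.
\end{proof}

Call $u \colon X \to C$ a \emph{cover} if $\im u = C$. By the proposition,
covers are stable under small products and under pullback along maps of $\C$.
Hence \emph{a small intersection of monic covers of $A$ is a cover}, being the
pullback of their product along a diagonal. Moreover, two maps of $\C$ which
agree on a cover are equal, since the cover factors through their equaliser.

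Given elements $x, y \colon A \to X$, where $X \in \Sc$, let $E(x,y)
\rightarrowtail A$ be their equaliser in $\Sc$, and write
\[
x \sim y \quad \text{when} \quad E(x,y) \rightarrowtail A \text{ is a cover.}
\]
This is an equivalence relation on $X(A)$; it is transitive because $E(x,z)$
contains $E(x,y) \cap E(y,z)$. If $x \sim y$, then $ux = uy$ for every $u \colon
X \to C$, as $ux$ and $uy$ agree on a cover. The key point is that no further
identifications are forced.

\begin{Prop}\label{reflection}
Each $X \in \Sc$ has a reflection $\eta \colon X \to LX$ into $\C$. It is a
cover, and parallel elements $x, y$ of $X$ satisfy $\eta x = \eta y$ if and only
if $x \sim y$.
\end{Prop}
\begin{proof}
Fix a basis $B$ of $X$. For $b \in B$, let $R_b$ be the image of $E(b\pi_1,
b\pi_2) \rightarrowtail A_b \times A_b$. Pulling back along a map $(f,g) \colon
D \to A_b \times A_b$, we see from Proposition~\ref{images} that $(f,g)$ factors
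through $R_b$ just when $bf \sim bg$. So $R_b$ is an equivalence relation, and
by (E1) its coequaliser $q_b \colon A_b \to Q_b$ satisfies
\begin{equation}\label{kernel}\tag{$\ast$}
q_b f = q_b g \quad \Longleftrightarrow \quad bf \sim bg .
\end{equation}
Suppose that $b \leqslant c$, say $b = ch$. By~\eqref{kernel}, the map $q_c h$
is independent of the choice of $h$, and has the same kernel pair as $q_b$. Hence
$q_c h = m_{bc} q_b$ for a unique $m_{bc} \colon Q_b \to Q_c$, and $m_{bc}$ is
monic by regularity. By uniqueness these maps form a directed diagram; let $(m_b
\colon Q_b \to LX)$ be its colimit in $\C$. Each $m_b$ is the colimit of the
monomorphisms $m_{bc}$ for $c \geqslant b$, and so is monic by (E2).

For parallel elements $bf$ and $cg$ of $X$, with $b, c \in B$, we now have
\[
m_b q_b f = m_c q_c g \quad \Longleftrightarrow \quad bf \sim cg .
\]
Indeed, passing to an upper bound of $b$ and $c$ reduces us to the case $b = c$,
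which is~\eqref{kernel} since $m_b$ is monic. Thus $\eta(bf) = m_b q_b f$ is a
well-defined map $\eta \colon X \to LX$, which identifies exactly the
$\sim$-related elements. It is a cover, since $\im \eta = \bigvee_b Q_b = LX$.

Finally, any $u \colon X \to C$ identifies $\sim$-related elements, so that each
$ub$ coequalises $R_b$ and factors as $u_b q_b$. As the $q_b$ are epimorphic,
the $u_b$ form a cocone, and the induced $\bar u \colon LX \to C$ satisfies
$\bar u \eta = u$. It is the only such map, because $\eta$ is a cover.
\end{proof}

\begin{Prop}\label{continuous}
The reflector $L \colon \Sc \to \C$ preserves small limits.
\end{Prop}
\begin{proof}
Let $(p_k \colon X \to X_k)$ be the limit of a small diagram in $\Sc$, let $(r_k
\colon C \to LX_k)$ be the limit of its image under $L$, and let $t \colon LX
\to C$ be the comparison map, so that $r_k t \eta = \eta p_k$.

We first show that $t$ is monic. If elements $x, y$ of $X$ satisfy $t \eta x = t
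\eta y$, then $p_k x \sim p_k y$ for each $k$ by Proposition~\ref{reflection}.
So $E(x,y) = \bigcap_k E(p_k x, p_k y)$ is a cover, and $\eta x = \eta y$. Now
let $K \rightarrowtail LX \times LX$ be the kernel pair of $t$. The pullback of
$\eta \times \eta$ to $K$ is a cover, and we have just shown that it factors
through the diagonal $LX \rightarrowtail K$. Hence this diagonal is invertible,
and $t$ is monic.

Next, pull back the cover $\prod_k \eta \colon \prod_k X_k \to \prod_k LX_k$
along $(r_k)$ to obtain a cover $P \to C$. To prove $t$ invertible, it suffices
to show that this cover factors through $t$. An element of $P$ consists of a map
$c \colon A \to C$ and elements $x_k \colon A \to X_k$ with $\eta x_k = r_k c$;
we must show that $c$ factors through $t$. For each arrow $\alpha \colon k \to
l$ of the indexing category we have
\[
\eta X_\alpha x_k = (LX_\alpha)\, r_k c = r_l c = \eta x_l ,
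\]
so that $X_\alpha x_k \sim x_l$. Thus the intersection $e \colon E
\rightarrowtail A$ of all the $E(X_\alpha x_k, x_l)$ is a cover. The maps $x_k
e$ form a cone, and the induced $x \colon E \to X$ satisfies $t \eta x = ce$. So
the cover $e$ factors through the subobject $c^\ast t$ of $A$, which is
therefore all of $A$; that is, $c$ factors through $t$.
\end{proof}

This proves that (E1)--(E4) imply algebraic exactness. We now drop the
assumption that they hold, and recall the proof of the easy converse, which is
due to~\cite{ALR}.

\begin{Prop}\label{converse}
If $\C \to \Sc$ has a continuous left adjoint $L$, then $\C$ satisfies
\textup{(E1)--(E4)}.
\end{Prop}
\begin{proof}
Limits and sifted colimits in $\Sc$ are pointwise; $L$ preserves both, and
restricts to the identity on $\C$ up to isomorphism. The comparison maps for
(E2) and (E4) are invertible in $\Set$, hence in $\Sc$, and hence, on applying
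$L$, in $\C$. An equivalence relation in $\C$ is the kernel pair of its
reflexive coequaliser in $\Sc$, and applying $L$ exhibits it as a kernel pair in
$\C$. Lastly, the pointwise image $I_f \rightarrowtail C$ of a map $f \colon A
\to C$ is the coequaliser of the kernel pair of $f$. So it lies in $\Sc$, and is
inverted by $L$ just when $f$ is a regular epimorphism in $\C$. Since pointwise
images commute with pullbacks and products, and $L$ preserves these limits,
regular epimorphisms in $\C$ are stable under both.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{The bounded result}\label{bounded}

Let $\kappa$ be an infinite regular cardinal, and $\kappa'$ an uncountable
regular cardinal such that $\lambda^\mu < \kappa'$ whenever $\lambda < \kappa'$
and $\mu < \kappa$. Then a $\kappa$-small product of $\kappa'$-small sets is
$\kappa'$-small. In~\cite{Garner}, $\kappa'$ is taken to be $(\sum_{\gamma <
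\kappa} 2^\gamma)^+$. Suppose that $\C$ has $\kappa$-small limits, reflexive
coequalisers and $\kappa'$-small filtered colimits, and let $\Sc_{\kappa'}(\C)$
be the closure of the representables in $[\C^\op, \Set]$ under these operations.

\begin{Thm}[{\cite[Theorem~2.1]{Garner}}]\label{mainbounded}
The inclusion $\C \to \Sc_{\kappa'}(\C)$ has a left adjoint preserving
$\kappa$-small limits if and only if $\C$ satisfies \textup{(E1)--(E4)} for
$\kappa$-small products and $\kappa'$-small filtered colimits.
\end{Thm}

Call a presheaf \emph{directed} if it has a $\kappa'$-small basis. Once we know
that each object of $\Sc_{\kappa'}(\C)$ is directed, the proofs of
Propositions~\ref{images}--\ref{converse} apply unchanged, with
$\Sc_{\kappa'}(\C)$ for $\Sc$ and with $\kappa$-small limits for small ones.
Indeed, the filtered colimits formed in
Propositions~\ref{images}--\ref{continuous} are indexed by bases, by their
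upper segments, or by $\kappa$-small products of bases. So
Theorem~\ref{mainbounded} follows from the next proposition, in which we call
$X$ \emph{good} if both $X$ and all the equalisers $E(x,y)$ of its parallel
elements are directed.

\begin{Prop}\label{good}
The good presheaves include the representables, and are closed under
$\kappa$-small limits and $\kappa'$-small sifted colimits.
\end{Prop}
\begin{proof}
Representables are good since $\C$ has equalisers. We use two observations.
\begin{enumerate}[(a)]
\item A $\kappa$-small intersection of directed subpresheaves of $A$ is
directed: a basis is given by the fibre products over $A$ of basis elements, one
from each subpresheaf.
\item If $(Y_i \to Y)$ is a $\kappa'$-small family of maps with directed
domains, and each finite family of elements of $Y$ lifts to a single $Y_i$, then
$Y$ is directed: take the composites with bases of the $Y_i$.
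\end{enumerate}

Let $(p_k \colon X \to X_k)$ be a $\kappa$-small limit of good presheaves. Each
$E(x,y) = \bigcap_k E(p_k x, p_k y)$ is directed by~(a). For each choice of
basis elements $b_k$ of the $X_k$, put $x_k = b_k \pi_k \colon \prod_j A_{b_j}
\to X_k$. The intersection of the $E(X_\alpha x_k, x_l)$, over all $\alpha
\colon k \to l$, is directed by~(a), and maps to $X$. Any finite family of
elements of $X$ lifts to one of these intersections, so $X$ is directed by~(b).

Now let $X = \colim_{d \in \D} X_d$ be a $\kappa'$-small sifted colimit of good
presheaves. It is directed by~(b). Given $x, y \colon A \to X$, choose lifts
$x_0 \colon A \to X_d$ and $y_0 \colon A \to X_{d'}$. For each zigzag $z$ from
$d$ to $d'$ in $\D$, let $P_z$ be the limit of the finite diagram formed by the
image of $z$ together with $x_0$ and $y_0$. It is good by the previous
paragraph, and its projection to $A$ lands in $E(x,y)$. If $(f_i \colon D_i \to
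A)$ is a finite family of elements of $E(x,y)$, then by siftedness the tuples
$(x_0 f_i)$ and $(y_0 f_i)$ become equal in $\colim_{s \in \D} \prod_i
X_s(D_i)$. They are therefore connected over a single zigzag $z$, which says
that all the $f_i$ lift to $P_z$. As there are fewer than $\kappa'$ zigzags,
$E(x,y)$ is directed by~(b).
\end{proof}

For complete $\C$, the same proof with the bounds erased shows that every object
in the closure of the representables under small limits and sifted colimits has
a basis. Given (E1)--(E4), Propositions~\ref{images}--\ref{continuous} provide a
continuous reflector on that closure, and it restricts to one on $\sind(\C)$.
Thus this direction of Theorem~\ref{main} is independent
of~\cite[Theorem~3.11]{ALR}.

\begin{thebibliography}{9}

\bibitem{ALR}
J.~Ad\'amek, F.~W. Lawvere and J.~Rosick\'y,
How algebraic is algebra?
\emph{Theory Appl. Categ.} 8 (2001), 253--283.

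\bibitem{AR01}
J.~Ad\'amek and J.~Rosick\'y,
On sifted colimits and generalized varieties.
\emph{Theory Appl. Categ.} 8 (2001), 33--53.

\bibitem{AR04}
J.~Ad\'amek and J.~Rosick\'y,
Toward a characterization of algebraic exactness.
\emph{J. Algebra} 272 (2004), 730--738.

\bibitem{ARV}
J.~Ad\'amek, J.~Rosick\'y and E.~M. Vitale,
On algebraically exact categories and essential localizations of varieties.
\emph{J. Algebra} 244 (2001), 450--477.

\bibitem{Chen}
R.~Chen,
On sifted colimits in the presence of pullbacks.
arXiv:2109.12708 (2021).

\bibitem{Garner}
R.~Garner,
A characterisation of algebraic exactness.
arXiv:1109.0106 (2011).

\bibitem{GL}
R.~Garner and S.~Lack,
Lex colimits.
arXiv:1107.0778 (2011).

\end{thebibliography}

\end{document}
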